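\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lp}{\mathcal{L}_{>0}}
\newcommand{\La}{\mathcal{L}_{=1}}
\newcommand{\Stwo}{\mathbf{\Sigma}^0_2}
\newcommand{\Ptwo}{\mathbf{\Pi}^0_2}
\newcommand{\Fin}{\mathsf{Fin}}

\title{A Short Proof of $\Stwo$-Completeness\\ for Probabilistic B\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probabilistic B\"uchi automaton (PBA) reads an infinite string and
chooses its transitions at random. Chadha, Sistla and Viswanathan proved
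that emptiness, universality and containment are $\Stwo$-complete for the
languages that such machines accept with positive probability. We give a
short, self-contained proof of this theorem. The upper bounds come from one
compactness argument, which treats containment directly. The lower bounds
come from one explicit function computed by a weighted automaton, together
with the Borel--Cantelli lemmas. We use neither the complementation theorem
for PBAs nor the gap theorem of Condon and Lipton. The same lemmas give the
$\Stwo$-completeness of containment under almost-sure acceptance.
\end{abstract}

\section{Introduction}

A finite-state system that tosses coins and never stops receiving input is
naturally modeled by a probabilistic B\"uchi automaton (PBA), a notion due
to Baier and Gr\"o{\ss}er~\cite{BG05}. A PBA $\cB$ accepts each infinite
string with some probability. The strings for which this probability is
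positive form its \emph{probable semantics} $\Lp(\cB)$, and those for which
it is $1$ form its \emph{almost-sure semantics} $\La(\cB)$. Verifying such a
system leads to the emptiness, universality and containment problems for
these languages.

Baier, Bertrand and Gr\"o{\ss}er~\cite{BBG08} showed that all three problems
are undecidable for the probable semantics. Chadha, Sistla and
Viswanathan~\cite[Theorems 3.9 and 4.5]{CSV11} found their exact complexity.
Their main theorem and its almost-sure companion are as follows, for PBAs
with rational probabilities over any fixed alphabet $\Sigma$ with at least
two letters.
\begin{enumerate}[(A)]
\item Each of the problems $\Lp(\cB)=\emptyset$, $\Lp(\cB)=\Sigma^\omega$
and $\Lp(\cB)\subseteq\Lp(\cB')$ is $\Stwo$-complete.
\item The problem $\La(\cB)\subseteq\La(\cB')$ is $\Stwo$-complete.
\end{enumerate}
We prove both statements without assuming any result about probabilistic
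automata. We need only three textbook facts: the Borel--Cantelli lemmas,
L\'evy's zero-one law, and the $\Stwo$-completeness of finiteness for
recursively enumerable sets. There are two simplifications.

The first concerns the upper bounds. In~\cite{CSV11}, non-emptiness is
characterized by means of minimal ``good'' sets of states and inductively
constructed sets of runs. Universality and containment are then reduced to
emptiness by the complementation theorem of~\cite{BBG08}, a substantial
construction that passes through probabilistic Rabin automata. We
characterize non-containment itself. The sets of states that we need are the
supports of limits along one convergent subsequence, and no automaton has to
be built.

The second concerns the lower bounds. The reduction in~\cite{CSV11} starts
from the coin-tossing game of Condon and Lipton~\cite{CL89}, and adds a
Chernoff estimate for the number of rounds that the game needs. It inserts
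the game into a two-automaton construction of~\cite{BBG08}, and intersects
the result with a third automaton tuned to the estimate. Universality
requires complementation once more. We postpone probabilities to the last
step and work with weights, which may exceed $1$. The reduction then rests on
the formula
\[
h(w_1\#\cdots\#w_m)=\prod_i r(w_i)+\sum_i 2^{-|w_i|},
\]
where $r$ equals $\frac12$ on the halting computations of a given machine
and is at least $1$ on all other words. The infimum of $h$ is $0$ exactly
when there are infinitely many halting computations. A single transition
structure, with different choices of final states, converts this fact into
all the lower bounds in (A) and (B).

Section~\ref{sec:prelim} collects definitions and the textbook facts.
Section~\ref{sec:probable} proves (A), Section~\ref{sec:alsure} proves (B),
and Section~\ref{sec:conc} concludes.

\medskip
\noindent{\bf Related Work.}
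The closest work is~\cite{CSV11}, and we keep three of its ideas: the
criterion for non-emptiness, which is the part of Lemma~\ref{lem:upper}
involving the set $C$; the plan of reducing from finiteness by forcing
computations to be long; and the small construction in
Section~\ref{sec:alsure}. Our function $r$ is an algebraic form of
Freivalds' equality test~\cite{Fre81}, which Condon and Lipton~\cite{CL89}
applied to repeated computations of counter machines; Rote~\cite{Rot24}
gives a full account. Restarting a weighted automaton at a separator, and
scaling weights down to probabilities, are known
devices~\cite{BT00,CKMP22,CLMPW22}. Setting a convergent series against a
divergent one goes back to~\cite{BBG08}. It also underlies Gimbert and
Oualhadj's elementary treatment of the value $1$ problem~\cite{GO10}, which
establishes undecidability but not completeness.

Whether a weighted automaton has positive infimum is called the \emph{zero
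isolation} problem in~\cite{CLMPW22}. Its $\Stwo$-hardness already follows
from results on probabilistic finite automata~\cite{CSV13} (see the
survey~\cite{Fij14}), so the contribution of Lemma~\ref{lem:weights} is its
direct proof. Chatterjee and Tracol~\cite{CT12} study the limit behavior of
PBAs through the decomposition-separation theorem for non-homogeneous Markov
chains. Our subsequence argument is in that spirit but does not need the
theorem.

\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf Sequences.}
The length of a finite word $w$ is $|w|$. For an infinite word
$\alpha=a_0a_1\cdots$ we write $\alpha[m,n)$ for $a_m\cdots a_{n-1}$.

\medskip
\noindent{\bf Arithmetical Hierarchy.}
A problem is in $\Ptwo$ if it can be written as
$\forall y\,\exists z\,\phi$ with $\phi$ decidable, and in $\Stwo$ if its
complement is in $\Ptwo$. Hardness refers to computable many-one reductions.

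A deterministic \emph{counter machine} has a finite control and some number
$k$ of counters ranging over $\mathbb{N}$. Unless the control state is
halting, this state and the set of counters that are zero prescribe the next
control state and, for each counter, an increment $e\in\{-1,0,1\}$ that keeps
it non-negative. An \emph{initial} configuration has the initial control
state, any number (the input) in the first counter, and $0$ in the others.
Let $\Fin$ be the set of counter machines that halt on only finitely many
inputs. Counter machines effectively simulate Turing machines~\cite{Min67},
so $\Fin$ is $\Stwo$-complete~\cite[Chapter IV]{Soa87}.

\medskip
\noindent{\bf Probability.}
We use the following facts; see~\cite{Wil91}.
\begin{itemize}
\item \emph{Borel--Cantelli lemmas.} Consider events with probabilities
$p_1,p_2,\ldots$. If $\sum p_i<\infty$, then almost surely only finitely many
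occur. Suppose also that the events are independent and that all $p_i<1$. If
$\sum p_i<\infty$, then the probability $\prod(1-p_i)$ that none occurs is
positive. If $\sum p_i=\infty$, then almost surely infinitely many occur.
\item \emph{L\'evy's zero-one law.} If an event $E$ is determined by random
variables $X_0,X_1,\ldots$, then $\Pr(E\mid X_0,\ldots,X_m)$ converges almost
surely to the indicator $\mathbf{1}_E$.
\end{itemize}

\noindent{\bf Weighted automata.}
A \emph{weighted automaton} has finitely many states, some of them initial,
a non-negative rational weight on each letter-labeled transition, and a
non-negative rational \emph{exit weight} on each state. The weight of a path
is the product of its transition weights and the exit weight of its last
state. The automaton computes the function that maps a finite word $w$ to
the total weight of the paths labeled $w$ that start in an initial state.
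A disjoint union of automata computes the sum of their functions. One initial
state always suffices: add a fresh state whose outgoing and exit weights are
the sums of those of the old initial states.

\subsection{Probabilistic B\"uchi automata}

\begin{defi}
A \emph{PBA} over $\Sigma$ is a tuple $\cB=(Q,q_s,Q_f,\delta)$ with a finite
state set $Q$, an initial state $q_s$, a set $Q_f\subseteq Q$ of final
states, and a probability distribution $\delta(q,a,\cdot)$ on $Q$ for each
$q\in Q$ and $a\in\Sigma$. It is a \emph{RatPBA} if all these probabilities
are rational.
\end{defi}

The \emph{run} of $\cB$ on $\alpha=a_0a_1\cdots$ is the Markov chain
$X_0,X_1,\ldots$ in which $X_0=q_s$ and $X_{n+1}$ is drawn from
$\delta(X_n,a_n,\cdot)$. It \emph{accepts} if $X_n\in Q_f$ for infinitely
many $n$. We put $\alpha$ in $\Lp(\cB)$ if this event has positive
probability, and in $\La(\cB)$ if it has probability $1$.

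\begin{notation}
For a state $q$, a finite word $v$ and a set of states $C$, let
$\delta_v(q,C)$ be the probability that reading $v$ from $q$ ends in $C$.
Let $\delta^f_v(q,C)$ be the probability that it ends in $C$ and that at
least one of the $|v|$ transitions leads to a final state.
\end{notation}

\section{Probable semantics}
\label{sec:probable}

From now on $\Sigma$ is a fixed finite alphabet with at least two letters. We
prove the upper bound, then the lower bound, and combine them in
Theorem~\ref{thm:main}.

\subsection{Upper bound}

A counterexample to $\Lp(\cB)\subseteq\Lp(\cB')$ must be accepted by $\cB$
with positive probability and by $\cB'$ with probability $0$. We describe
this with three sets of states. The automaton $\cB$ keeps returning to a set
$C$ by way of final states. The automaton $\cB'$ keeps returning to a set
$S$, and very probably to a part $D$ of $S$ from which it is unlikely to see
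a final state. We take the two state sets to be disjoint and write $\delta$
for both transition functions.

\begin{lem}
\label{lem:upper}
Let $\cB=(Q,q_s,Q_f,\delta)$ and $\cB'=(Q',q'_s,Q'_f,\delta)$ be PBAs. Then
$\Lp(\cB)\not\subseteq\Lp(\cB')$ iff there are sets $C\subseteq Q$ and
$D\subseteq S\subseteq Q'$ such that, for every $j\geq1$, some words
$u\in\Sigma^*$ and $v\in\Sigma^+$ satisfy
\begin{enumerate}[\rm(a)]
\item $\delta_u(q_s,C)>0$ and $\delta_u(q'_s,S)=1$;
\item $\delta^f_v(q,C)>1-2^{-j}$ for all $q\in C$;
\item $\delta_v(q,S)=1$ and $\delta_v(q,D)>1-2^{-j}$ for all $q\in S$;
\item $\delta^f_v(q,Q')<2^{-j}$ for all $q\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
$(\Leftarrow)$ Take $u$ as in (a), take $v_j$ as in (b)--(d) for each $j$,
and let $\alpha=uv_1v_2\cdots$. By (a) and (b), $\cB$ accepts $\alpha$ with
probability at least $\delta_u(q_s,C)\prod_{j\geq1}(1-2^{-j})>0$. By (a) and
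(c), $\cB'$ almost surely begins every $v_j$ in $S$, so it begins $v_{j+1}$
outside $D$ with probability at most $2^{-j}$. By (d), it therefore moves to
a final state during $v_{j+1}$ with probability at most $2^{-j}+2^{-j-1}$.
These bounds are summable, so by Borel--Cantelli $\cB'$ accepts $\alpha$ with
probability $0$.

$(\Rightarrow)$ Let $\alpha\in\Lp(\cB)\setminus\Lp(\cB')$. Let $(X_n)$ and
$(Y_n)$ be the runs of $\cB$ and $\cB'$ on $\alpha$, and let $E$ be the event
that $(X_n)$ accepts. By compactness there is an infinite set $I$ of times
along which the support of $Y_n$ is a fixed set $S$ and all the numbers
\[
\Pr(E,\,X_n=q)\quad(q\in Q),\qquad\qquad \Pr(Y_n=q)\quad(q\in Q')
\]
converge. Let $C\subseteq Q$ and $D\subseteq S$ consist of the states whose
limit is positive. After removing finitely many times from $I$, we may assume
that the numbers belonging to these states are at least some $c>0$ for all
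$n\in I$. The other limits are $0$, so
\begin{equation}
\label{eq:outside}
\Pr(E,\,X_n\notin C)\to0\quad\text{and}\quad\Pr(Y_n\notin D)\to0
\qquad\text{along }I.
\end{equation}
Since $\Pr(E)>0$, the set $C$ is non-empty. Hence (a) holds with
$u=\alpha[0,n)$ for any $n\in I$. Given $j$, we take $v=\alpha[m,n)$ with
$m<n$ in $I$, choosing first $m$ and then $n$.

\emph{Choice of $m$.} The event $E$ does not depend on any finite prefix of
the run, so the Markov property gives
$\Pr(\neg E\mid X_0,\ldots,X_m)=\Pr(\neg E\mid X_m)$. By L\'evy's law and
bounded convergence,
\[
\eta_m:=\mathbb{E}\bigl[\mathbf{1}_E\cdot\Pr(\neg E\mid X_m)\bigr]
\longrightarrow\mathbb{E}[\mathbf{1}_E\mathbf{1}_{\neg E}]=0 .
\]
Since $\cB'$ accepts $\alpha$ with probability $0$, we also have
$\theta_m:=\Pr(Y_t\in Q'_f\text{ for some }t>m)\to0$. Fix $m\in I$ with
$\eta_m,\theta_m<c\,2^{-j}$. For $q\in D$ we get
$\delta^f_v(q,Q')\leq\theta_m/c$, so (d) holds whatever $n$ is. For $q\in C$
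we have $\eta_m\geq\Pr(E,\,X_m=q)\Pr(\neg E\mid X_m=q)$, and thus
\begin{equation}
\label{eq:likely}
\Pr(E\mid X_m=q)\geq1-\eta_m/c>1-2^{-j}.
\end{equation}

\emph{Choice of $n$.} Let $n\to\infty$ in $I$. Let $E_n$ be the event that
$X_n\in C$ and that $X_t\in Q_f$ for some $t$ with $m<t\leq n$. Every
accepting run visits $Q_f$ after time $m$, so (\ref{eq:outside}) gives
$\Pr(E\setminus E_n)\to0$. For $q\in C$ we have
\[
\delta^f_v(q,C)=\Pr(E_n\mid X_m=q)\geq\Pr(E\mid X_m=q)-\Pr(E\setminus E_n)/c,
\]
so by (\ref{eq:likely}), condition (b) holds for all large $n$. For $q\in S$,
the event $Y_m=q$ has a fixed positive probability. Conditioning on it, we
obtain $\delta_v(q,S)=1$ from the choice of $S$, and $\delta_v(q,D)\to1$ from
(\ref{eq:outside}). So (c) also holds for all large $n$.
\end{proof}

\begin{cor}
\label{cor:upper}
For RatPBAs, the problem $\Lp(\cB)\subseteq\Lp(\cB')$ is in $\Stwo$.
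\end{cor}

\begin{proof}
Lemma~\ref{lem:upper} expresses non-containment as
$\bigvee_T\forall j\,\exists u,v\;\phi(T,j,u,v)$, where $T$ ranges over the
finitely many triples $(C,D,S)$ and $\phi$ is decidable. This is equivalent
to the $\Ptwo$ statement that for every finite tuple $(j_T)_T$ there are
$T,u,v$ with $\phi(T,j_T,u,v)$.
\end{proof}

\subsection{Lower bound}

We first reduce $\Fin$ to a question about weighted automata, and then turn
weights into probabilities.

\begin{lem}
\label{lem:weights}
From a counter machine $M$ one can construct a weighted automaton whose
function $h$ satisfies $\inf_w h(w)>0$ iff $M\in\Fin$.
\end{lem}

\begin{proof}
Write a configuration as $p\,a_1^{x_1}\cdots a_k^{x_k}$, where $p$ is the
control state and the $x_i$ are the counter values, and write a computation
as the concatenation of its configurations. Let $H$ be the set of halting
computations from initial configurations. It has one word for each input on
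which $M$ halts, so $H$ is finite iff $M\in\Fin$.

Call a word \emph{well formed} if it is a sequence of configurations in which
the first is initial, the last and only the last is halting, and each control
state after the first is the one prescribed by the preceding configuration.
A deterministic finite automaton can check this. In a well-formed word, each
step and each counter have an \emph{error} $d=x'-x-e$, where $x$ and $x'$ are
the values written before and after the step, and $e$ is the prescribed
increment. The words of $H$ are the well-formed words whose errors are all
$0$. Define
\[
r(w)=\frac12\prod_{\text{errors }d}\frac{4^{d}+4^{-d}}{2}
\quad\text{if $w$ is well formed,}\qquad r(w)=1\quad\text{otherwise,}
\]
with one factor for each step and counter. A factor equals $1$ if $d=0$ and
exceeds $2$ if $d\neq0$. Hence
\[
r(w)=\tfrac12\ \text{ for }w\in H,\qquad r(w)\geq1\ \text{ for }w\notin H.
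\]

A weighted automaton computes $r$ by expanding the product, that is, by
choosing a sign $\sigma=\pm1$ for each error. It makes the choice, with
weight $\frac12$, on reading the control state before the step. It then
applies the weight $4^{-\sigma}$ to each of the $x$ letters, $4^{-\sigma e}$
to the next control state, and $4^{\sigma}$ to each of the $x'$ letters,
after which it forgets $\sigma$. These weights multiply to
$\frac12 4^{\sigma d}$, and at most $2k$ signs are stored at a time. A
deterministic automaton running alongside supplies $e$, and sets the exit
weight to $\frac12$ if the word is well formed and to $0$ otherwise. Adding
the indicator function of the regular set of words that are not well formed
gives $r$.

Now take a new letter $\#$. For $m\geq1$ and $\#$-free words
$w_1,\ldots,w_m$, put
\[
h(w_1\#\cdots\#w_m)=\prod_{i=1}^m r(w_i)+\sum_{i=1}^m2^{-|w_i|}.
\]
To compute the product, take an automaton for $r$ with one initial state, and
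let each state return to it on $\#$ with its exit weight. To compute the sum,
guess one $w_i$, and give weight $\frac12$ to its letters and weight $1$ to
all other letters. So a weighted automaton computes $h$.

If $H$ is infinite, it contains words $w$ of arbitrarily large length $n$. On
$n$ copies of $w$, the value of $h$ is $(n+1)2^{-n}$, so $\inf h=0$. If $H$
is finite, let $n\geq0$ bound the lengths of its words. Either some $w_i$ is
in $H$ and the sum is at least $2^{-n}$, or none is and the product is at
least $1$. So $\inf h\geq2^{-n}$.
\end{proof}

The last item of the next lemma is for use in Section~\ref{sec:alsure}.

\begin{lem}
\label{lem:lights}
From a weighted automaton with function $h$ one can construct RatPBAs
$\cE,\cU,\cG,\cR$ over $\Sigma$ such that each of the following is equivalent
to $\inf_w h(w)>0$:
\[
\Lp(\cE)=\emptyset,\qquad\Lp(\cU)=\Sigma^\omega,\qquad
\La(\cG)\subseteq\La(\cR).
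\]
\end{lem}

\begin{proof}
Let the weighted automaton have alphabet $\Gamma$ and one initial state.
Choose an integer $N\geq2$ larger than every exit weight and larger than the
total weight leaving any state on any letter. We describe two finite-state
randomized tests on a word $w\in\Gamma^*$. The \emph{green} test succeeds if
$|w|+1$ independent trials, each of probability $1/N$, all succeed. The
\emph{red} test divides all weights by $N$ and treats them as probabilities.
It follows the transitions, sending the missing probability to a failing
sink, and at the end of $w$ it succeeds with the scaled exit weight. The
success probabilities of the green and red tests are, respectively,
\[
g(w)=N^{-|w|-1}<1\qquad\text{and}\qquad\rho(w)=g(w)\,h(w)<1 .
\]

Take a new letter $@$, and consider an automaton that reads an infinite word
$\alpha=w_1@w_2@\cdots$ and runs both tests, afresh and independently, on
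each block $w_i\in\Gamma^*$. On the $@$ that closes a block, it \emph{flashes}
the color of each test that succeeded. Its state records which colors were
flashed in the latest step and which have ever been flashed. Let
\[
K=\Bigl\{\alpha:\ \sum_i g(w_i)=\infty\ \text{ and }\
\sum_i\rho(w_i)<\infty\Bigr\}.
\]
The sums range over the closed blocks, so they have finitely many terms if
$@$ occurs finitely often.

We claim that $K=\emptyset$ iff $\inf h>0$. If $h\geq\epsilon>0$, then
$\rho\geq\epsilon g$, and $K$ is empty. If $\inf h=0$, choose words $v_j$ with
$h(v_j)\leq2^{-j}$, and let $n_j$ be the integer $1/g(v_j)$. In the word
$(v_1@)^{n_1}(v_2@)^{n_2}\cdots$, the $j$th group of blocks contributes $1$
to the first sum and at most $2^{-j}$ to the second. So this word is in $K$,
which proves the claim.

The four PBAs are this automaton with the following final states.
\begin{center}
\begin{tabular}{c|l|l}
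 & a state is final if & so a run accepts iff it has\\ \hline
$\cE$ & green now, and no red so far & infinitely many greens and no red\\
$\cU$ & red now, or no green so far & infinitely many reds or no green\\
$\cG$ & green now & infinitely many greens\\
$\cR$ & red now & infinitely many reds
\end{tabular}
\end{center}
All flashes are independent and have probability less than $1$. By
Borel--Cantelli, $\Lp(\cE)=K$, the language $\Lp(\cU)$ is the complement of
$K$, and $\La(\cG)\setminus\La(\cR)=K$. This proves the lemma over the
alphabet $\Gamma\cup\{@\}$.

To pass to $\Sigma$, choose $\ell\geq1$ and a surjection
$\Sigma^\ell\to\Gamma\cup\{@\}$. Let each automaton buffer $\ell$ letters at
a time and then make the transition for their image. Each word of
$\Sigma^\omega$ is accepted with the same probability as its image, and every
infinite word over $\Gamma\cup\{@\}$ is an image. So the three properties are
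unchanged.
\end{proof}

\begin{thm}[\cite{CSV11}]
\label{thm:main}
For RatPBAs $\cB$ and $\cB'$ over $\Sigma$, each of the problems
$\Lp(\cB)=\emptyset$, $\Lp(\cB)=\Sigma^\omega$ and
$\Lp(\cB)\subseteq\Lp(\cB')$ is $\Stwo$-complete.
\end{thm}

\begin{proof}
One-state automata recognize $\emptyset$ and $\Sigma^\omega$, so the first
two problems are special cases of the third. The third is in $\Stwo$ by
Corollary~\ref{cor:upper}. Lemmas~\ref{lem:weights} and~\ref{lem:lights}
reduce $\Fin$ to each of the first two.
\end{proof}

\section{Almost-sure semantics}
\label{sec:alsure}

Under the almost-sure semantics, emptiness and universality are
decidable~\cite{BBG08,CSV11}. The complexity of containment follows at once
from our lemmas.

\begin{thm}[\cite{CSV11}]
For RatPBAs $\cB$ and $\cB'$ over $\Sigma$, the problem
$\La(\cB)\subseteq\La(\cB')$ is $\Stwo$-complete.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:weights} and~\ref{lem:lights} give hardness. For the upper
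bound we repeat a construction from~\cite{CSV11}. Obtain $\widehat{\cB}$ from
$\cB$ by adding a non-final sink, diverting to it half of the probability of
each transition out of a final state, and then making all the old states
final. Let $V\leq\infty$ be the number of visits to final states in the run
of $\cB$ on $\alpha$. Then $\widehat{\cB}$ accepts $\alpha$ with probability
$\mathbb{E}[2^{-V}]$, which is $0$ exactly when $\alpha\in\La(\cB)$. Hence
$\La(\cB)\subseteq\La(\cB')$ iff
$\Lp(\widehat{\cB'})\subseteq\Lp(\widehat{\cB})$, and
Corollary~\ref{cor:upper} applies.
\end{proof}

\section{Conclusions}
\label{sec:conc}

We have derived all four $\Stwo$-completeness results of~\cite{CSV11} from
three elementary lemmas. The upper bound needs no complementation, because
acceptance with probability $0$ can be witnessed by finite words alongside
acceptance with positive probability. The lower bound needs no gap between
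acceptance probabilities, because only the ratio $\rho/g$ matters: an
infinite input can repeat a block as often as necessary, however small the
two probabilities are.

\begin{thebibliography}{CLMPW22}

\bibitem[BBG08]{BBG08}
C.~Baier, N.~Bertrand and M.~Gr\"o{\ss}er.
On decision problems for probabilistic B\"uchi automata.
In \emph{FoSSaCS}, LNCS 4962, pages 287--301, 2008.
Journal version: Probabilistic $\omega$-automata, \emph{J. ACM} 59(1), 2012.

\bibitem[BG05]{BG05}
C.~Baier and M.~Gr\"o{\ss}er.
Recognizing $\omega$-regular languages with probabilistic automata.
In \emph{LICS}, 2005.

\bibitem[BT00]{BT00}
V.~D. Blondel and J.~N. Tsitsiklis.
The boundedness of all products of a pair of matrices is undecidable.
\emph{Systems \& Control Letters} 41(2), 2000.

\bibitem[CKMP22]{CKMP22}
D.~Chistikov, S.~Kiefer, A.~S. Murawski and D.~Purser.
The big-O problem.
\emph{Logical Methods in Computer Science} 18(1), 2022.

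\bibitem[CL89]{CL89}
A.~Condon and R.~J. Lipton.
On the complexity of space bounded interactive proofs.
In \emph{FOCS}, 1989.

\bibitem[CLMPW22]{CLMPW22}
W.~Czerwi\'nski, E.~Lefaucheux, F.~Mazowiecki, D.~Purser and M.~A. Whiteland.
The boundedness and zero isolation problems for weighted automata over
nonnegative rationals. In \emph{LICS}, 2022.

\bibitem[CSV11]{CSV11}
R.~Chadha, A.~P. Sistla and M.~Viswanathan.
Power of randomization in automata on infinite strings.
\emph{Logical Methods in Computer Science} 7(3:22), 2011.

\bibitem[CSV13]{CSV13}
R.~Chadha, A.~P. Sistla and M.~Viswanathan.
Probabilistic automata with isolated cut-points.
In \emph{MFCS}, 2013.

\bibitem[CT12]{CT12}
K.~Chatterjee and M.~Tracol.
Decidable problems for probabilistic automata on infinite words.
In \emph{LICS}, 2012.

\bibitem[Fij14]{Fij14}
N.~Fijalkow.
What is known about the value 1 problem for probabilistic automata?
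arXiv:1410.3770, 2014.

\bibitem[Fre81]{Fre81}
R.~Freivalds.
Probabilistic two-way machines.
In \emph{MFCS}, 1981.

\bibitem[GO10]{GO10}
H.~Gimbert and Y.~Oualhadj.
Probabilistic automata on finite words: decidable and undecidable problems.
In \emph{ICALP}, 2010.

\bibitem[Min67]{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[Rot24]{Rot24}
G.~Rote.
Probabilistic finite automaton emptiness is undecidable.
arXiv:2405.03035, 2024.

\bibitem[Soa87]{Soa87}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}.
Springer, 1987.

\bibitem[Wil91]{Wil91}
D.~Williams.
\emph{Probability with Martingales}.
Cambridge University Press, 1991.

\end{thebibliography}
\end{document}
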